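# Tame Densities and the Conditional Extreme Value Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit models of multivariate extreme value theory have been verified one family of distributions at a time. We prove a general existence theorem for *tame* distributions. This class contains every density written with algebraic operations, exp and log, and every image of such a density under a map of the same kind. A tame vector with continuous margins has its copula in a multivariate domain of attraction, and each of its joint tail probabilities is regularly varying or smaller than every power. For tame densities, the conditional law of a component given one or several extreme variables is asymptotically a finite mixture of Heffernan–Tawn models, each on a linear or iterated logarithmic scale. Moreover, a proper conditional extreme value model implies convergence of the transition kernel. These results rest on a theorem about integration: a parameter integral of a nonnegative exp–log function agrees with an exp–log function up to an arbitrarily small relative error, uniformly in the parameters.

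## 1. Overview

Models for multivariate extremes begin with a limit assumption. The classical one places the joint distribution in a multivariate domain of attraction [12]. For asymptotically independent components, one also asks that joint tail probabilities be regularly varying [17, 22, 26]. Heffernan and Tawn [15] proposed instead that the conditional distribution of a vector, given one extreme component, converges under linear normalization. Their proposal was recast through convergence of measures as the *conditional extreme value model* (CEVM) in [14, 3].

None of these assumptions holds for every distribution; see [4] for pathologies of the CEVM. Confidence in them comes from calculation. Heffernan and Tawn checked a list of copulas, and later authors treated polar representations [11], inverted max-stable laws [21] and random scale constructions [10]. General criteria such as [13, 19] start from an assumed limit for the density or its logarithm. Resnick and Zeber [23] showed that convergence of a transition kernel, with extended regularly varying normalization, yields a CEVM, and that the converse fails. They left open how to condition on several extreme variables, and how such a model would relate to multivariate domains of attraction.

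We prove that the required limits exist for a large class of distributions defined with no asymptotic hypothesis. The class of *tame* distributions contains the usual parametric copulas and their vines. It is closed under finite mixing, marginalization and exp–log transformations. The results are as follows.

1. Every tame vector with continuous margins has its copula in a multivariate domain of attraction. Its joint tails, at any power rates, are regularly varying unless they decay faster than every power (Theorem 4.1).
2. Every tame kernel is asymptotically a finite mixture of fixed laws, each normalized linearly after finitely many logarithmic changes of scale (Theorem 5.1). A single linear normalization gives convergence as soon as it gives stochastic compactness (Proposition 5.2).
3. For tame densities, a proper CEVM implies kernel convergence (Theorem 5.3), and a conditional model exists for any number of conditioning variables (Theorem 5.4).

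Mixtures of Heffernan–Tawn models appear in [20] and are fitted to data in [25]. The second result shows that, with logarithmic scales allowed, nothing further is needed for tame densities.

The obstacle is integration. Exp–log functions do not oscillate, but probabilities are integrals of such functions, and these integrals leave the class [7]. Exact integration theorems are available for subanalytic functions and their logarithms [2, 1], a class that excludes the normal density. Definable approximation of volumes with small *absolute* error is known [16], but it gives no information on rare events. Theorem 3.4 gives small *relative* error, uniformly in all parameters. To our knowledge it is new.

The proof borrows three ideas. Repeated logarithmic differentiation, limited by a finite rank, comes from Hardy fields [24]. The bound on the rank is a form of Wilkie's valuation inequality [27]. Nested logarithmic coordinates occur in the preparation theorem of Lion and Rolin [18].

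Section 2 collects definitions and the quoted results. Section 3 proves the integration theorem. Section 4 applies it to domains of attraction, and Section 5 to conditional limits.

We write $f\asymp g$ if $f/g$ lies between two positive constants that are independent of all variables and parameters. Total variation distance is denoted by $\|\cdot\|$.

## 2. Background

### 2.1. Definable Functions

A *structure* on the real field is a family of subsets of the spaces $\mathbb R^n$ that contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its members, and the functions whose graphs are members, are called *definable* in it. A structure is *o-minimal* if each definable subset of $\mathbb R$ is a finite union of points and intervals. It is *polynomially bounded* if each definable function of one variable is $O(t^N)$ at infinity for some $N$.

Fix a polynomially bounded o-minimal structure $\mathcal R$ that defines $\exp$ on $[0,1]$. Unless qualified, "definable" refers to the structure generated by $\mathcal R$ and the full exponential function. Two choices of $\mathcal R$ cover our examples.

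- For $\mathcal R=\mathbb R_{\rm an}$, the definable functions include everything built from constants, algebraic operations, $\exp$, $\log$, real powers, analytic functions on compact boxes, and case distinctions by inequalities [6].
- For the larger structure $\mathcal R=\mathbb R_{\mathcal G}$ of multisummable series [8], they also include the normal distribution function, since Mills' ratio is a Borel sum.

We use three published facts.

**(F1)** ([6] for $\mathbb R_{\rm an}$; [8, Theorem B] in general.) The structure generated by $\mathcal R$ and $\exp$ is o-minimal. Each definable function is, on the sets of a finite definable partition, a composition of $\mathcal R$-definable functions, $\exp$ and $\log$.

**(F2)** ([5].) In an o-minimal structure, derivatives, pointwise limits, suprema and inverses of definable functions are definable. For each finite $r$, a definable function is $C^r$ on the cells of a finite $C^r$ cell decomposition. A definable function of one variable is monotone on each of finitely many intervals, whose number is bounded in any definable family. In particular it has a limit in $[-\infty,\infty]$ at infinity.

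Call a subset of $\mathbb R\times\mathbb R^q$ *thin* if its section over each $y\in\mathbb R^q$ is finite. A *band* is a definable set $\{(x,y):y\in D,\ x\in I(y)\}$ whose sections $I(y)$ are open intervals. By (F2), a definable set is a finite disjoint union of bands and a thin set. The bands can be chosen so that finitely many given definable functions are $C^r$ in $x$ and of constant sign on each of them.

**(F3)** ([9, Theorem 2.1].) Let $\Lambda$ be the field of exponents $\mu$ for which $t^\mu$ is $\mathcal R$-definable. Given finitely many positive $\mathcal R$-definable functions $\varphi_j(\bar z,s)$ with $s\in\mathbb R$, their domain is a finite union of $\mathcal R$-definable sets on each of which
$$\varphi_j(\bar z,s)\asymp |s-\theta(\bar z)|^{\mu_j}a_j(\bar z)\qquad\text{for all }j.$$
Here $\mu_j\in\Lambda$, the functions $\theta$ and $a_j>0$ are $\mathcal R$-definable, and $s\ne\theta(\bar z)$ on the set.

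### 2.2. Tame Distributions

A function $F$ with values in $[0,\infty]$ is *almost definable* if for every $\varepsilon>0$ there is a definable $f$ with
$$e^{-\varepsilon}f\le F\le e^{\varepsilon}f\quad\text{everywhere}.$$
This property is preserved by sums, products, quotients with positive finite denominator, and definable substitutions. The sets $\{F=0\}$ and $\{F=\infty\}$ are definable.

An almost definable function of one variable has a limit in $[0,\infty]$ at infinity, because $\limsup F\le e^{2\varepsilon}\liminf F$ for every $\varepsilon$. Applying this to $F/f$ shows that a positive finite $F$ is asymptotic to a definable function. The same statements hold at a finite endpoint.

A random vector $Z$ is *tame* if $Z=\Phi(W)$, where $\Phi$ is definable and $W$ has an almost definable Lebesgue density. The law of $Z$ may be singular. Finite mixtures of tame laws are tame, since $W$ may include a uniform variable that selects the component.

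### 2.3. The Conditional Extreme Value Model

Let $Y$ have distribution function $F_Y$ and upper endpoint $y^*$, and put $b(t)=F_Y^{\leftarrow}(1-1/t)$. We write $F_Y\in D(G_\gamma)$ if, for some $a(t)>0$,
$$tP[Y>a(t)y+b(t)]\to(1+\gamma y)^{-1/\gamma},\qquad 1+\gamma y>0.$$
The pair $(X,Y)$ follows a CEVM if, in addition, there are $\alpha(t)>0$ and $\beta(t)$ such that
$$tP[X\le\alpha(t)x+\beta(t),\ Y>a(t)y+b(t)]\to\mu([-\infty,x]\times(y,\infty])\tag{2.1}$$
at continuity points, with a limit that is non-degenerate in $x$ for each $y$. We call the model *proper* if $H(x)=\mu([-\infty,x]\times(0,\infty])$ is a probability distribution on $\mathbb R$. By [14, Proposition 1], there are then $\rho,k\in\mathbb R$ with
$$\frac{\alpha(tu)}{\alpha(t)}\to u^\rho,\qquad \frac{\beta(tu)-\beta(t)}{\alpha(t)}\to\psi(u)=k\,\frac{u^\rho-1}{\rho},\qquad u>0,\tag{2.2}$$
where $\psi(u)=k\log u$ if $\rho=0$.

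Let $K(y,\cdot)$ be a version of the law of $X$ given $Y=y$. The *kernel condition* is
$$K\big(b(t),(-\infty,\alpha(t)x+\beta(t)]\big)\to G(x)\quad\text{weakly}.\tag{2.3}$$
Resnick and Zeber [23] prove that (2.2) and (2.3), with $G$ non-degenerate and $F_Y\in D(G_\gamma)$, imply (2.1) with
$$\mu([-\infty,x]\times(y,\infty])=\int_0^{(1+\gamma y)^{-1/\gamma}}G(u^\rho x+\psi(u))\,du.\tag{2.4}$$

## 3. Integration with Small Relative Error

In this section $x\in\mathbb R$ is the variable of integration, $y\in\mathbb R^q$ is a parameter, and a prime denotes $\partial/\partial x$.

### 3.1. Multiplicative Relations

We first show that a definable function and all its derivatives depend on only finitely many transcendental quantities.

**Lemma 3.1.** *Let $f(x,y)$ be definable. There is a definable map $e=(e_1,\dots,e_n)$ with the following property. Let $\mathcal A$ be the class of functions that, off a thin set and on the sets of a finite definable partition, have the form $\varphi(y,e(x,y))$ with $\varphi$ $\mathcal R$-definable. Then $f\in\mathcal A$, and $\mathcal A$ is closed under differentiation in $x$.*

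*Proof.* Put $e_1=x$, and let $e_2,\dots,e_n$ list all intermediate expressions in the compositions supplied by (F1). Extend $\log$ by zero to $(-\infty,0]$. Each $e_j$, $j\geq2$, is then $\exp e_i$ or $\log e_i$ with $i<j$, or an $\mathcal R$-definable function of $(y,e_1,\dots,e_{j-1})$. Clearly $f\in\mathcal A$, and $\mathcal A$ is closed under composition with $\mathcal R$-definable functions.

Let $\varphi$ be $\mathcal R$-definable, and decompose its domain into $C^1$ cells on which it is $C^1$. A coordinate projection maps each cell diffeomorphically onto an open set. Hence, on the cell, $\varphi$ agrees with an $\mathcal R$-definable $C^1$ function $\tilde\varphi$ defined on a neighbourhood of the cell. The set where $(y,e(x,y))$ lies in that cell is a finite union of bands and a thin set. On those bands, again off a thin set,
$$\big(\varphi(y,e)\big)'=\sum_i\frac{\partial\tilde\varphi}{\partial e_i}(y,e)\,e_i'.$$
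Together with the rules for differentiating $\exp$ and $\log$, this shows by induction on $j$ that $e_j'\in\mathcal A$. The same formula then applies to every member of $\mathcal A$. ∎

**Lemma 3.2.** *Let $\varphi_0,\dots,\varphi_n$ be positive $\mathcal R$-definable functions of $(y,z)\in\mathbb R^q\times\mathbb R^n$ with a common domain. The domain is a finite union of $\mathcal R$-definable sets on each of which*
$$\prod_{j=0}^n\varphi_j(y,z)^{\lambda_j}\asymp a(y)$$
*for some nonzero $\lambda\in\mathbb R^{n+1}$ and some positive function $a$.*

*Proof.* The case $n=0$ is trivial. For $n\ge1$ write $z=(\bar z,z_n)$. By (F3) we may assume that $\varphi_j\asymp|z_n-\theta(y,\bar z)|^{\mu_j}a_j(y,\bar z)$.

The equation $\sum_j\lambda_j\mu_j=0$ has $n$ linearly independent solutions $\lambda^1,\dots,\lambda^n$ with entries in $\Lambda$. The $n$ functions $\chi_l=\prod_ja_j^{\lambda^l_j}$ are $\mathcal R$-definable in $(y,\bar z)$, and $\chi_l\asymp\prod_j\varphi_j^{\lambda_j^l}$. By induction, we have piecewise $\prod_l\chi_l^{\nu_l}\asymp a(y)$ with $\nu\neq0$. Take $\lambda=\sum_l\nu_l\lambda^l$. ∎

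### 3.2. Decomposition into Charts

A *chart of depth $i$* is a map
$$h(z,y)=c_0(y)\pm\exp\Big(c_1(y)\pm\exp\big(\cdots\pm\exp(c_i(y)\pm\sigma(y)z)\cdots\big)\Big)\tag{3.1}$$
with $i$ exponentials, fixed signs, and definable $c_0,\dots,c_i$ and $\sigma>0$. A chart of depth zero is a linear normalization $c_0(y)\pm\sigma(y)z$. For $0<\delta<1/2$ define the integrable function
$$E_\delta(z)=\begin{cases}z^{-1/(1+\delta)},&0<z\le1,\\ z^{-1/(1-\delta)},&z>1.\end{cases}$$

**Theorem 3.3.** *Let $F:\mathbb R\times\mathbb R^q\to[0,\infty)$ be almost definable. There are constants $\delta,C$ and finitely many disjoint bands whose union is $\{F>0\}$ up to a thin set. On each band, with sections $I(y)$, one of the following holds.*

*(A) $\int_{I(y)}F(x,y)\,dx=\infty$ for every $y$ in the base of the band.*

*(B) A chart $h(\cdot,y)$ maps an interval $(0,L(y))$, with $1/C\le L(y)\le\infty$, onto $I(y)$. For a definable $M(y)>0$, the function $g(z,y)=F(h(z,y),y)\,|\partial_zh(z,y)|/M(y)$ satisfies*
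$$g(z,y)\le CE_\delta(z)\ \ \text{on }(0,L(y)),\qquad g(z,y)\ge1/C\ \ \text{on }(0,1/C).\tag{3.2}$$

*Proof.* The statement is unaffected by bounded factors, so we may replace $F$ by a definable $f\asymp F$. Take $e$ and $n$ from Lemma 3.1.

*Step 1: successive coordinates.* On $\{f>0\}$ put $f_0=f$ and $u_0=x$. Whenever $f_j$ is defined, put $v_j=\log f_j$. Where $v_j'\neq0$, continue with
$$u_{j+1}=v_j,\qquad f_{j+1}=\frac{f}{|v_j'|}=\frac{f\,f_j}{|f_j'|}.$$
Thus $f_j=f/|u_j'|$ is the density of the measure $f\,dx$ in the coordinate $u_j$. Each new coordinate is the logarithm of the preceding density.

Divide into bands on which the functions $f_j$, $j\le n$, are $C^2$ in $x$ as far as they are defined, and on which each $v_j'$ vanishes identically or has a constant strict sign. When $f_{j+1}$ is defined, put
$$r_j=v_{j+1}'/v_j',\qquad H_j=f_{j+1}/f_j=|u_j'|/|v_j'|.$$
Let $u=\pm u_j$, with the sign chosen so that $f_j$ decreases in $u$. Then $dv_j/du=-1/H_j$. Since $\log H_j=v_{j+1}-v_j$, we obtain
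$$\frac{dH_j}{du}=1-r_j.\tag{3.3}$$

*Step 2: the iteration stops.* By Lemma 3.1, all $f_j$ lie in $\mathcal A$. So where $f_0,\dots,f_n$ are all defined, Lemma 3.2 lets us refine the bands to achieve
$$\Big|\sum_{j=0}^n\lambda_jv_j(x,y)-\log a(y)\Big|\le\text{const},\qquad\lambda\ne0.\tag{3.4}$$
Only finitely many vectors $\lambda$ occur. Choose $\delta\in(0,1/2)$ so small that $\delta\sum_{j>i}|\lambda_j|\le|\lambda_i|/2$ for each of them, where $i$ is the first index with $\lambda_i\neq0$. Refine again so that each $r_j$, $j<n$, stays in one of $(-\infty,-\delta)$, $[-\delta,\delta]$, $(\delta,\infty)$ on each band.

We claim that each band has an index $i\le n$ such that $|r_j|\le\delta$ for all $j<i$ and one of the following holds:

- (a) $v_i$ has uniformly bounded oscillation on the sections;
- (b) $r_i>\delta$;
- (c) $r_i<-\delta$.

If some $j<n$ has $v_j'\equiv0$ or $|r_j|>\delta$, take $i$ to be the first such $j$. Otherwise (3.4) applies, and we take the first $i$ with $\lambda_i\ne0$. Then $|v_j'|\le\delta|v_i'|$ for $j>i$, so
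$$\Big|\sum_{j>i}\lambda_jv_j'\Big|\le\tfrac12|\lambda_iv_i'|.$$
As $v_i'$ does not change sign, the oscillation of $\sum_j\lambda_jv_j$ on a section is at least $|\lambda_i|/2$ times that of $v_i$. Now (3.4) gives (a).

*Step 3: the last density.* Fix $y$, and regard $\phi=f_i$ as a function of $u=\pm u_i$ on an interval $(u_-,u_+)$. In cases (b) and (c), orient $u$ so that $\phi$ decreases. We show that either $\int\phi\,du=\infty$, or $u_-$ is finite and there are $\sigma,M_0\in(0,\infty)$, with $\sigma\le u_+-u_-$, such that
$$\phi(u_-+\sigma\zeta)\le\text{const}\cdot M_0E_\delta(\zeta)\ \text{ throughout},\qquad \phi(u_-+\sigma\zeta)\asymp M_0\ \text{ or }\ \ge M_0\ \text{ for }0<\zeta<1.\tag{3.5}$$

In case (a), $\phi\asymp M_0:=\sup\phi$. The integral is infinite if the interval is unbounded. Otherwise take $\sigma=u_+-u_-$.

For the other two cases, (3.3) gives, for any $\kappa>0$,
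$$\frac{d^2}{du^2}\phi^{-\kappa}=\kappa\,\phi^{-\kappa}H_i^{-2}\,(\kappa-1+r_i).$$

In case (b) take $\kappa=1-\delta$. Then $\phi^{-\kappa}$ is increasing and convex. If $u_-=-\infty$, the integral is infinite. It is also infinite if $u_-$ is finite and $\phi(u_-+)=\infty$, since convexity then bounds $\phi$ below by a multiple of $(u-u_-)^{-1/\kappa}$ near $u_-$. Otherwise put $M_0=\phi(u_-+)$, and let $\sigma<\infty$ be the length of $\{\phi\ge M_0/2\}$. For $\zeta>1$ in the domain, convexity yields
$$\phi(u_-+\sigma\zeta)^{-\kappa}\ge M_0^{-\kappa}\big(1+(2^\kappa-1)\zeta\big),$$
and (3.5) follows.

In case (c) take $\kappa=1+\delta$. Then $\phi^{-\kappa}$ is positive, strictly increasing and concave, so $u_-$ is finite. If $u_+=\infty$, then $\phi$ is eventually bounded below by a multiple of $u^{-1/\kappa}$, and the integral is infinite. Otherwise put $\sigma=u_+-u_-$ and $M_0=\phi(u_+-)>0$. Concavity gives
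$$M_0\le\phi(u_-+\sigma\zeta)\le M_0\,\zeta^{-1/\kappa},\qquad 0<\zeta<1.$$

In all three cases the alternatives are definable conditions on $y$, and $\sigma$ and $M_0$ are definable. Split the bands accordingly.

*Step 4: passage to a chart.* We construct coordinates $w_0=x$ and $w_{j+1}=\log|w_j-c_j(y)|$ such that
$$|w_j'|\asymp|u_j'|,\qquad j\le i.\tag{3.6}$$
Suppose (3.6) holds for some $j<i$. As $|r_j|\le\delta$, (3.3) shows that $H_j$ is a monotone function of $w_j$ with $|dH_j/dw_j|\asymp1$. Since $H_j>0$, the endpoint of the range of $w_j$ towards which $H_j$ decreases is finite. Let $\eta\ge0$ be the limit of $H_j$ at this endpoint. Let $c_j(y)$ be the point at distance $\eta$ beyond it. Then $c_j$ is definable and $H_j\asymp|w_j-c_j|$. Hence
$$|w_{j+1}'|=\frac{|w_j'|}{|w_j-c_j|}\asymp\frac{|u_j'|}{H_j}=|u_{j+1}'|,$$
which completes the induction.

By (3.6), $w_i$ is a uniformly bi-Lipschitz function of $u$. When the integral is finite, let $c_i(y)$ be the limit of $w_i$ at $u=u_-$, and put $z=|w_i-c_i|/\sigma$. Solving for $x$ gives a chart (3.1), after a last refinement that fixes the signs. We have $z\asymp\zeta$, and the density of $f\,dx$ in the coordinate $z$ is $\asymp\sigma\phi$. Thus (3.5) gives (3.2) with $M=\sigma M_0$. ∎

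### 3.3. Ratio Limits

**Theorem 3.4.** *If $F:\mathbb R^p\times\mathbb R^q\to[0,\infty]$ is almost definable, then so is*
$$y\mapsto\int_{\mathbb R^p}F(x,y)\,dx.$$

*Proof.* By Tonelli's theorem we may take $p=1$. Integration preserves the inequalities $e^{-\varepsilon}f\le F\le e^\varepsilon f$, so we may also take $F$ definable. The $y$ for which the section of $\{F=\infty\}$ contains an interval form a definable set, on which the integral is infinite. For other $y$ that section is finite and can be ignored.

It therefore suffices to treat one band of type (B). There the integral equals $M(y)\int g(z,y)\,dz$, where $g$ is definable and is extended by zero. By (3.2), the contribution of $z\notin[1/m,m]$ to $\int g\,dz$ tends to zero as $m\to\infty$, uniformly in $y$.

On $[1/m,m]$, the function $g(\cdot,y)$ is bounded and has a bounded number of monotone pieces, again uniformly in $y$. Its variation is thus uniformly bounded. Hence a Riemann sum over a fixed fine grid approximates $\int g\,dz$ within any prescribed absolute error, for all $y$ at once. This sum is definable in $y$. Since $\int g\,dz\ge C^{-2}$, the relative error is also as small as we please. ∎

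**Corollary 3.5.** *Let $Z$ be tame. For every definable family of sets $A_s$, the function $s\mapsto P[Z\in A_s]$ is almost definable. If $A_t$ and $B_t$, $t>0$, are definable families with $P[Z\in B_t]>0$ for large $t$, then*
$$\lim_{t\to\infty}\frac{P[Z\in A_t]}{P[Z\in B_t]}\quad\text{exists in }[0,\infty].$$

*Proof.* Write $Z=\Phi(W)$, where $W$ has density $f_W$. Apply Theorem 3.4 to $f_W(w)\mathbf 1\{\Phi(w)\in A_s\}$, and use Section 2.2. ∎

## 4. Domains of Attraction

Let $Z=(Z_1,\dots,Z_d)$ have continuous marginal distribution functions $F_i$ with upper endpoints $x_i^*$. Put $V_i=1/(1-F_i(Z_i))$, a standard Pareto variable. The transformation $Z\mapsto V$ need not be definable.

**Theorem 4.1.** *Suppose $Z$ is tame.*

*(i) Each $F_i$ lies in some $D(G_\gamma)$, unless $1-F_i$ is slowly varying. Slow variation refers to the variable $x$ if $x_i^*=\infty$, and to $1/(x_i^*-x)$ otherwise.*

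*(ii) For every $x\in(0,\infty)^d$, the limit*
$$\ell(x)=\lim_{t\to\infty}tP[V_i>tx_i\text{ for some }i]$$
*exists in $(0,\infty)$. Thus the copula of $Z$ is in the domain of attraction of an extreme value copula.*

*(iii) Let $\emptyset\neq I\subset\{1,\dots,d\}$ and $w\in(0,\infty)^I$, and put*
$$Q(t)=P[V_i>t^{w_i},\ i\in I].$$
*Either $Q(t)=o(t^{-N})$ for every $N$, or $Q$ is regularly varying with a finite index $-\lambda$. In the second case, for every $x\in(0,\infty)^I$,*
$$\frac{P[V_i>x_it^{w_i},\ i\in I]}{Q(t)}\to m(x)\in(0,\infty).\tag{4.1}$$

*Proof.* By Corollary 3.5, $1-F_i$ is almost definable. Hence there is a definable $T_i$ with $T_i(x)(1-F_i(x))\to1$ as $x\uparrow x_i^*$. Near $x_i^*$ it is $C^2$ with positive derivative. Put $T_i=1$ away from that neighbourhood, and let $\tilde V_i=T_i(Z_i)$. Then $\tilde V$ is tame. For every $c>1$ and all large $s$, almost surely,
$$\{\tilde V_i>cs\}\subset\{V_i>s\}\subset\{\tilde V_i>s/c\}.\tag{4.2}$$

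(i) Let $U$ be the inverse of $T_i$ near infinity, so that $tP[Z_i>U(t)]\to1$. The definable function $1+tU''(t)/U'(t)$ has a limit $\gamma\in[-\infty,\infty]$. If $\gamma$ is finite, then $U'$ is regularly varying with index $\gamma-1$. Consequently
$$\frac{U(tx)-U(t)}{tU'(t)}\to\frac{x^\gamma-1}{\gamma},$$
which gives $F_i\in D(G_\gamma)$.

If $\gamma=\infty$, then $U$ grows faster than every power. If $\gamma=-\infty$, then $x_i^*<\infty$ and $x_i^*-U$ decays faster than every power. In either case $T_i=s^{o(1)}$ in the stated variable $s$. Its logarithmic derivative with respect to $\log s$ has a limit, which must be zero. So $T_i$ is slowly varying.

(ii) With $\tilde V$ in place of $V$, the limit exists by Corollary 3.5. It lies between $\max_i1/x_i$ and $\sum_i1/x_i$, and substituting $ct$ for $t$ shows that it is homogeneous of order $-1$. Now use (4.2) and let $c\downarrow1$. It follows that $P[V\le nx]^n\to e^{-\ell(x)}$.

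(iii) Define $\tilde Q$ using $\tilde V$. By (4.2), for every $c>1$ and all large $t$,
$$\tilde Q(ct)\le Q(t)\le\tilde Q(t/c).\tag{4.3}$$
If $\tilde Q$ eventually vanishes, the first alternative holds. Otherwise $\lim\tilde Q(ct)/\tilde Q(t)$ exists for each $c>1$. This limit is monotone and multiplicative in $c$, so it equals $c^{-\lambda}$ for some $\lambda\in[0,\infty]$. If $\lambda=\infty$, the first alternative holds again.

If $\lambda<\infty$, then (4.3) gives $Q\sim\tilde Q$. The limit $m$ in (4.1) exists for $\tilde V$ by Corollary 3.5. It is monotone, equals one at $(1,\dots,1)$, and satisfies $m((c^{w_i}x_i)_i)=c^{-\lambda}m(x)$. It is therefore positive, finite and continuous, and (4.2) transfers the convergence to $V$. ∎

Apart from the marginal exceptions in (i), every tame vector with continuous margins thus lies in a multivariate domain of attraction. Part (iii) with equal $w_i$ is the Ledford–Tawn assumption [17], on every subset of coordinates. General $w$ gives the regular variation along rays assumed in [26].

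## 5. Conditional Limits

### 5.1. Kernel Asymptotics

Let $D\subset\mathbb R^q$ be definable. A probability kernel $K$ from $D$ to $\mathbb R^p$ is *tame* if $K(y,dx)=k(x,y)\,dx$ with $k$ almost definable. By Theorem 3.4, margins and compositions of tame kernels are tame.

Suppose $(X,Y)$ has an almost definable density $f$. Theorem 3.4 supplies two kinds of tame kernel:

- the law of $X$ given $Y=y$, in the version $f(x,y)/f_Y(y)$ on $D=\{0<f_Y<\infty\}$;
- the law of $X$ given $Y\in B_t$, for a definable family $B_t$ of sets of positive probability.

**Theorem 5.1.** *Let $K$ be a tame kernel from $D$ to $\mathbb R$. There are finitely many charts $h_j$ and bands with sections $I_j(y)$ such that, for each $y$, the intervals $I_j(y)$ are disjoint and carry all the mass of $K(y,\cdot)$.*

*Put $\pi_j(y)=K(y,I_j(y))$. Let $g_j(\cdot,y)$ be the density of the residual $h_j^{-1}(X,y)$ when $X$ has law $K(y,\cdot)$ conditioned on $I_j(y)$.*

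*(i) One integrable function dominates all the densities $g_j(\cdot,y)$.*

*(ii) Along every definable path $y(t)$ in $D$, the weights $\pi_j(y(t))$ converge to numbers $\pi_j$ with sum one. If $\pi_j>0$, then $g_j(\cdot,y(t))$ converges in $L^1$ to an almost definable probability density $g_j$. Consequently, with $\xi_j$ having density $g_j$,*
$$\Big\|K(y(t),\cdot)-\sum_{j:\pi_j>0}\pi_j\,P\big[h_j(\xi_j,y(t))\in\cdot\,\big]\Big\|\to0.\tag{5.1}$$

*(iii) If $K$ is a tame kernel to $\mathbb R^p$, apply this construction to each margin. Along every definable path, the $p$ interval labels and the $p$ residuals converge jointly in distribution.*

*Proof.* The set $\{k=\infty\}$ is definable and has null sections, so it is thin, and we may set $k=0$ there. Apply Theorem 3.3 to $k$, extended by zero outside $D$. Alternative (A) cannot occur. By (3.2), $g_j(z,y)\le C^3E_\delta(z)$, which proves (i).

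By Theorem 3.4, $\pi_j(y)$ and $g_j(z,y)$ are almost definable. A definable path eventually stays inside or outside the base of each band. So the weights converge, and the densities converge for each fixed $z$. Dominated convergence gives convergence in $L^1$ to a probability density. The definable approximants of $g_j(z,y(t))$ have definable pointwise limits, so $g_j$ is almost definable. Each $h_j(\cdot,y)$ is injective and therefore preserves total variation distance. This gives (5.1).

For (iii), fix the labels and upper bounds for the residuals. The probability of the resulting event is almost definable in $t$, so it converges. Tightness follows from (i). ∎

The charts do not depend on the path. For $q=1$, (5.1) holds simply as $y\uparrow y^*$. Averaging over $Y>y$ shows that the label $J$ and the residual $h_J^{-1}(X,Y)$ become independent of $Y$. A component of depth zero is the Heffernan–Tawn model, with location $c_0(y)$ and scale $\sigma(y)$.

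### 5.2. Linear Normalization

Call a family of laws on $\mathbb R$, indexed by $t$, *stochastically compact* if some linear normalization makes it tight, with no degenerate limit point, as $t\to\infty$. The normalization need not be definable. This condition is necessary for a non-degenerate limit on $\mathbb R$. For tame kernels it is also sufficient.

**Proposition 5.2.** *Let $K$ be a tame kernel to $\mathbb R^p$ and $y(t)$ a definable path. Suppose each margin of $K(y(t),\cdot)$ is stochastically compact. Then, under a definable componentwise linear normalization, $K(y(t),\cdot)$ converges weakly to a law on $\mathbb R^p$ with non-degenerate margins. This applies in particular if the densities $k(\cdot,y)$ are log-concave.*

*Proof.* Fix a margin, with continuous distribution function $F(x,t)$ and given normalization $\alpha(t),\beta(t)$. There are $c>0$ and $u\in(0,1/8)$ such that, for large $t$, no interval of length $c\alpha(t)$ has mass above $1-4u$. Otherwise there would be a degenerate limit point.

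By Theorem 3.4 there is a definable $\tilde F$ with $|\tilde F-F|\le u/4$. Put
$$q_-(t)=\inf\{x:\tilde F(x,t)\ge u\},\qquad q_+(t)=\inf\{x:\tilde F(x,t)\ge1-u\}.$$
Both $F(q_-,t)$ and $1-F(q_+,t)$ lie in $[3u/4,5u/4]$. Hence $q_+-q_->c\alpha$, while tightness gives $|q_\pm-\beta|=O(\alpha)$. The definable location $q_-$ and scale $q_+-q_-$ therefore also give tightness without degenerate limit points.

Normalize every margin in this way. At each point, the joint distribution function is almost definable in $t$, so it converges.

Finally, margins of log-concave densities are log-concave. Scaled to unit variance, they are uniformly bounded. So they are stochastically compact. ∎

We can now prove the converse that fails for general kernels in [23].

**Theorem 5.3.** *Suppose $(X,Y)$ has an almost definable density on $\mathbb R^2$ and follows a proper CEVM (2.1). Then its tame kernel satisfies (2.3) with the same $\alpha,\beta$ and a probability distribution $G$ on $\mathbb R$, possibly degenerate. The limit measure is given by (2.4).*

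*Proof.* The set $\{0<f_Y<\infty\}$ is definable and has full $F_Y$-measure, so it contains a left neighbourhood of $y^*$. Thus $b$ is eventually continuous and strictly increasing.

The laws of $X$ given $Y>y$ form a tame kernel, and by (2.1) they converge in type to $H$. By Proposition 5.2 and the convergence to types theorem, we may replace $\alpha,\beta$ by an asymptotically equivalent pair $\tilde\alpha\circ b,\ \tilde\beta\circ b$ with $\tilde\alpha,\tilde\beta$ definable. For each $x$, the function
$$y\mapsto K\big(y,(-\infty,\tilde\alpha(y)x+\tilde\beta(y)]\big)$$
is almost definable, so it converges as $y\uparrow y^*$. This gives (2.3) with a distribution $G$ on $[-\infty,\infty]$.

For $v>0$ and large $t$,
$$tP[X\le\alpha(t)x+\beta(t),\ Y>b(tv)]=\int_v^\infty K\big(b(tu),(-\infty,\alpha(t)x+\beta(t)]\big)\,u^{-2}\,du.$$
By (2.2) and (2.3), the kernel in the integrand tends to $G(u^{-\rho}(x-\psi(u)))$ whenever that argument is a continuity point of $G$. As a function of $u$, the argument is strictly monotone or constant. So, for all but countably many $x$, the convergence holds for almost every $u$.

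Take $v=(1+\gamma y)^{1/\gamma}$, apply dominated convergence, and substitute $1/u$ for $u$. Since $\psi(1/u)=-u^{-\rho}\psi(u)$, we obtain (2.4) for these $x$. Right continuity extends it to all $x$. Putting $y=0$ and letting $x\to\pm\infty$ shows that $G$ has no mass at $\pm\infty$, because $H$ has none. ∎

Tameness also accounts for the parametric normalization used in [15]. Suppose $X$ and $Y$ are standard exponential. Suppose their tame kernel has a non-degenerate limit on $\mathbb R$ under a definable location $\tilde\beta(y)$ and scale $\tilde\alpha(y)$.

For $c>1$, the function $K(y,(cy,\infty))$ has a limit. Its average over $Y>y$ is at most $e^{-(c-1)y}$, so the limit is zero. As $X\ge0$, non-degeneracy forces $\tilde\alpha,\tilde\beta=O(y)$. By definability,
$$\tilde\beta(y)=a_0y+o(y),\qquad \frac{\log\tilde\alpha(y)}{\log y}\to b_0\in[-\infty,1],$$
and $a_0\in[0,1]$ when $b_0<1$.

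### 5.3. Conditioning on Several Extreme Variables

Theorem 5.1 already allows conditioning on the exact values of several variables. We now condition on joint exceedances.

**Theorem 5.4.** *Let $(X,Y)\in\mathbb R^p\times\mathbb R^q$ have an almost definable density. Let $V_1,\dots,V_q$ be the Pareto transforms of $Y_1,\dots,Y_q$, and let $w\in(0,\infty)^q$. Suppose the probability $Q(t)$ of*
$$A_t=\{V_l>t^{w_l},\ l=1,\dots,q\}$$
*does not decay faster than every power. Then for each $X_i$ there are finitely many disjoint intervals and charts, depending only on $t$, such that, conditionally on $A_t$, the following converge jointly in distribution:*

- *the interval labels of $X_1,\dots,X_p$;*
- *their residuals, each with an absolutely continuous limit on $\mathbb R$;*
- *the vector $(V_l/t^{w_l})_{l\le q}$, in $[1,\infty]^q$.*

*The limit of the last vector has the survival function $m$ of (4.1).*

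*Proof.* Define $\tilde A_t$ using the definable transforms $\tilde V_l$ from Section 4. For every $c>1$ and large $t$, (4.2) bounds the probability of the symmetric difference of $A_t$ and $\tilde A_t$ by $\tilde Q(t/c)-\tilde Q(ct)$. By Theorem 4.1(iii), on letting $c\downarrow1$, that probability is $o(Q(t))$. We may therefore condition on $\tilde A_t$, on which $V_l/\tilde V_l\to1$ uniformly.

The law of $X$ given $\tilde A_t$ is a tame kernel in $t$. Take the intervals and charts from Theorem 5.1. By Corollary 3.5, the joint distribution functions of the labels, the residuals and $(\tilde V_l/t^{w_l})_l$ converge pointwise. The residuals are tight, with absolutely continuous limits, by Theorem 5.1. The other coordinates range over compact spaces. Finally, (4.1) identifies $m$. ∎

For this class, Theorem 5.4 gives the connection asked for in [23]. Take $w=(1,\dots,1)$. If $tQ(t)$ has a positive limit, then $m$ is the normalized joint survival function of the exponent measure in the multivariate domain of attraction. Otherwise $m$ describes the hidden regular variation of $Y$.

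### 5.4. Examples

**Example 5.5** (Copulas and vines). With $\mathcal R=\mathbb R_{\mathcal G}$, the bivariate Gaussian, Student, Clayton, Frank, Gumbel, Joe, asymmetric logistic and Hüsler–Reiss copulas have definable densities and definable conditional distribution functions. So do their survival copulas. Every simplified vine built from these, in any dimension, therefore has a definable density on exponential, Laplace, Gumbel or Pareto margins. Sections 4 and 5 apply to all of them.

**Example 5.6** (Latent variables). Let $Z$ be a definable function of finitely many independent normal, gamma, beta, Weibull, lognormal, Student or Pareto variables. This covers skew-normal and skew-$t$ vectors, and the random scale, linear factor and max-linear models built from such variables. Theorem 4.1 applies whenever the margins are continuous. No closed form for the margins or the copula is required.

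**Example 5.7** (Markov chains). Let a Markov chain have a tame transition kernel. The law of its next $n$ states, given the current state, is again a tame kernel. Theorem 5.1(iii) gives a limit for these states after an extreme one, for every $n$. No assumption on the compatibility of successive normalizations is needed.

### 5.5. Counter-examples

The first example shows that the linear Heffernan–Tawn model can fail for a tame density, so charts of positive depth are needed.

**Example 5.8.** Let $Y$ be standard exponential, let $U$ be uniform on $(0,1)$ and independent of $Y$, and put $X=(1+Y)^U$. The joint density is definable, and the conditional quantiles are $q_y(u)=(1+y)^u$. For $u_1<u_2<u_3$,
$$\frac{q_y(u_3)-q_y(u_2)}{q_y(u_2)-q_y(u_1)}\to\infty.$$
So no linear normalization gives a non-degenerate limit on $\mathbb R$. The chart $h(z,y)=\exp(z\log(1+y))$, of depth one, gives a uniform residual.

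With several conditioning variables, the limit can depend on the path.

**Example 5.9.** Let $X=Y_1N+Y_2N'$, where $N$ is standard normal, $Y_1,Y_2,N'$ are standard exponential, and all four are independent. Along $y(t)=(t,ct)$, the law of $X/t$ is that of $N+cN'$. Different values of $c>0$ give different skewness, and hence different types.

Smoothness cannot replace tameness.

**Example 5.10.** Let $Y$ be standard exponential. Given $Y=y$, let $X$ be standard normal with probability $(1+\sin y)/2$, and standard logistic otherwise. The joint density is real analytic on $\mathbb R\times(0,\infty)$. The kernel is stochastically compact, but it has limit points of different types.

## 6. Conclusions and Future Directions

For tame distributions, the existence of extremal limits need not be checked family by family. The multivariate domain of attraction condition for the copula always holds when the margins are continuous, and joint tails of polynomial size are always regularly varying. For tame densities, conditional limits always exist as finite mixtures on linear or iterated logarithmic scales. What remains to be calculated in a given model is the value of the limit.

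The results are qualitative and give no rate of convergence. They also concern a fixed number of variables. Quantities involving an infinite time horizon, such as the extremal index, require further assumptions.

Theorem 5.1 raises a statistical problem: to infer from data the number of components and the depth of their charts. It also raises a geometric one. Our proof that the iteration stops uses (F1) and (F3), and we do not know whether Theorem 3.4 holds in every exponentially bounded o-minimal structure that defines $\exp$.
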